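\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem 1}
\newtheorem*{thmB}{Theorem 2}
\newtheorem*{thmC}{Theorem $\mathbf{1'}$}
\newtheorem*{thmD}{Theorem $\mathbf{2'}$}

\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Sk}{\mathcal K}
\newcommand{\tG}{\widetilde G}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Multiplicity one Theorems\\ without nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Aizenbud, Gourevitch, Rallis and
Schiffmann on $GL(n)$-invariant distributions on $GL(n+1)$, of their orthogonal
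and unitary analogues, and hence of multiplicity one for restriction. The base
field is non-archimedean, of any characteristic other than 2. For $GL(n)$ the
proof ends by comparing two degrees of homogeneity. For the other groups it ends
by multiplying with a reflection.
\end{abstract}

\section*{Introduction}

Fix a non-archimedean local field $\F$ whose characteristic is not 2. For
$n\geq 0$ we regard $GL(n,\F)$ as the upper left corner of $GL(n+1,\F)$. This
paper gives a new proof of the four theorems below.

\begin{thmA}
For irreducible admissible representations $\pi$ of $GL(n+1,\F)$ and $\rho$ of
$GL(n,\F)$, the space $\Hom_{GL(n,\F)}(\pi,\rho)$ has dimension at most one.
\end{thmA}

It is deduced from a statement about distributions.

\begin{thmB}
Transposition fixes every distribution on $GL(n+1,\F)$ that is invariant under
conjugation by $GL(n,\F)$.
\end{thmB}

For the other classical groups, let $\D$ be $\F$ or a quadratic field extension
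of $\F$, and let $x\mapsto\bar x$ generate the Galois group. Let $W$ be a
$\D$-vector space of dimension $n+1$ with a non-degenerate hermitian form
$\ip{\cdot}{\cdot}$, linear in the first variable. Take $e\in W$ with
$\ip ee\neq0$ and put $V=e^\perp$. Write $M=U(W)$ and $G=U(V)\subset M$ for the
isometry groups. They are orthogonal groups when $\D=\F$.

\begin{thmC}
For irreducible admissible representations $\pi$ of $M$ and $\rho$ of $G$, the
space $\Hom_G(\pi,\rho)$ has dimension at most one.
\end{thmC}

Complete $e$ to a basis of $W$ by vectors of $V$ whose scalar products lie in
$\F$. Conjugating coordinates and matrix entries in this basis defines $\bar w$
for $w\in W$ and $\bar m$ for $m\in M$. Put $\sigma(m)=\bar m^{-1}$.

\begin{thmD}
The map $\sigma$ fixes every distribution on $M$ that is invariant under
conjugation by $G$.
\end{thmD}

Here is the plan. Section 1 derives Theorems 1 and $1'$ by the usual argument of
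Gelfand and Kazhdan. For Theorem 2 one considers invariant distributions on
triples $(X,v,\xi)$, consisting of a matrix, a column and a row, that change sign
under transposition. Section 2 shows, by induction on $n$, that they are
supported on the singular set where $\xi X^jv=0$ for all $j$. It follows that
they are homogeneous of degree $n/2$ in $\xi$.

In Section 3 we take the largest dimension $k$ of the space $\F[X]v$ that occurs
on their supports. Where this dimension is attained, $X$ is block triangular and
its off-diagonal block can be reduced to a single row $b$. We find an action of
$SL(2,\F)$ on the pair $(b,\xi)$ which fixes the distributions. This forces the
degree in $\xi$ to be $(n-k)/2$. Hence $k=0$, and the distributions vanish.

For Theorem $2'$ we work with pairs $(g,v)\in G\times V$. Section 4 confines the
support to the pairs for which $\D[g]v$ is totally isotropic. Section 5 first
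removes the eigenvalues of $g$ that give rise to a general linear group. It then
replaces $g$ by $s_ug$, where $s_u$ is a suitable reflection. This change of
variables carries a singular pair with $v\neq0$ to a non-singular one, where
vanishing is already known. Only $v=0$ remains, and a Fourier transform disposes
of it. The general facts on distributions that we use are stated in the Appendix.

The theorems are due to Aizenbud, Gourevitch, Rallis and Schiffmann \cite{AGRS}
in characteristic 0. Theorems 2 and $2'$ were extended to odd characteristic by
Mezer \cite{M1,M2}. The proofs of Theorem 2 known to us \cite{AG,AGRS,A,M1}
proceed through the conjugacy classes of $X$ one at a time. In \cite{AGRS} this
involves Harish-Chandra descent, the structure and unimodularity of centralizers,
tangent spaces to nilpotent orbits, and a separate computation for each type of
Jordan block. Mezer replaces Jordan blocks by companion matrices and keeps the
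analysis of orbits. The present proof needs no conjugacy classes, normal forms or
centralizers of elements. In the orthogonal and unitary cases it also needs no
Lie algebra and no Weil representation.

Much of the framework is borrowed. The sign character, the passage to triples and
pairs, the restriction to the singular set and the homogeneity in Lemma
\ref{homog} come from \cite{RS} and \cite{AGRS}. The transformation
$X\mapsto X+tv\xi$ is the key device of \cite{AG} and \cite{AGRS}. Multiplying
$v$ by a polynomial in $X$, as in Lemmas \ref{singGL} and \ref{singU}, is taken
from \cite{M1,M2}. Lemma \ref{split} is the standard descent to a Levi subgroup,
in the form used in \cite{M2}. Stratification by the dimension of $\F[X]v$ goes
back to Bernstein \cite{B}. The closest predecessor of Section 5 is Part II of
\cite{RS}. There Theorem $2'$ is deduced from Theorem 2 by Harish-Chandra
descent, followed by an induction on the strata of the singular set, which are
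stable under the involution. What we believe to be new is the argument of Section
3 and the use of reflections in Proposition \ref{chart} and Lemma \ref{reflect}.

\section{From Theorems 2 and $2'$ to Theorems 1 and $1'$}

In this section $(M,G,\sigma)$ is either the triple defined above or
$GL(n+1,\F)$ and $GL(n,\F)$ with transposition. A star denotes the smooth
contragredient. We quote two classical results.

\begin{itemize}
\item[(a)] (\cite{GK}; see \cite[\S4]{P}.) Let $H'\subset H$ be unimodular lctd
groups, with $H'$ closed. Suppose that an involutive anti-automorphism of $H$
preserves $H'$ and fixes all $H'$-bi-invariant distributions on $H$. Then
$\dim\Hom_{H'}(\Pi,\C)\cdot\dim\Hom_{H'}(\Pi^*,\C)\leq1$ for every irreducible
admissible representation $\Pi$ of $H$.
\item[(b)] (\cite{GK}, \cite[\S7]{BZ} for $GL$; \cite[Chapter 4]{MVW} otherwise.)
Put $\theta(m)=\sigma(m)^{-1}$. Then $\pi^*\simeq\pi\circ\theta$ for every
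irreducible admissible representation $\pi$ of $M$, and likewise for $G$.
\end{itemize}

\begin{proposition}
Theorem 2 implies Theorem 1, and Theorem $2'$ implies Theorem $1'$.
\end{proposition}

\begin{proof}
Take $H=M\times G$ and let $H'$ be the diagonal copy of $G$. A bi-invariant
distribution on $H$ has the form
$S(f)=T\bigl(m\mapsto\int_Gf(mg,g)\,dg\bigr)$, where $T$ is a distribution on $M$
invariant under conjugation by $G$. Using first the invariance of $T$ under
$\sigma$ and then its invariance under $G$, we get
\[
S\bigl(f\circ(\sigma\times\sigma)\bigr)
=T\Bigl(m\mapsto\int_Gf(gm,g)\,dg\Bigr)=S(f).
\]
So (a) applies to $\Pi=\pi\otimes\rho^*$. By (b) we have
$\Pi^*\simeq\Pi\circ(\theta\times\theta)$, so the two dimensions in (a) are
equal. Finally $\Hom_{H'}(\Pi,\C)=\Hom_G(\pi,\rho)$.
\end{proof}

\section{Reduction to the singular set: general linear groups}

Let $G=G_n=GL(n,\F)$, let $\g=\g_n$ be the space of $n\times n$ matrices, and let
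$V$ and $V^*$ be the spaces of columns and rows of length $n$. On
$\g\times V\times V^*$ put
\[
g(X,v,\xi)=(gXg^{-1},gv,\xi g^{-1}),\qquad
\tau(X,v,\xi)=(X^\top,\xi^\top,v^\top).
\]
This is an action of $\tG=\tG_n=G\rtimes\{1,\tau\}$, where
$\tau g\tau=(g^\top)^{-1}$. The same group acts on $\g_{n+1}$ by conjugation and
transposition. We call a distribution \emph{skew} if $G$ fixes it and $\tau$
changes its sign. If $T$ is $G$-invariant then $T-\tau T$ is skew. So the absence
of non-zero skew distributions means that $\tau$ fixes all invariant ones. Let
$\Sk_n$ be the space of skew distributions on $\g\times V\times V^*$.

\begin{proposition}\label{linear}
If $\Sk_n=0$, then every $\tG_n$-skew distribution on $\g_{n+1}$ or on $G_{n+1}$
is zero. In particular Theorem 2 holds for $n$.
\end{proposition}

\begin{proof}
We have $\g_{n+1}=\g\times V\times V^*\times\F$, with trivial action on $\F$.
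This settles $\g_{n+1}$. For $G_{n+1}$, localize along the determinant (Theorem
\ref{loc}); its fibers are closed in $\g_{n+1}$.
\end{proof}

We prove $\Sk_n=0$ by induction. Clearly $\Sk_0=0$. Until the end of Section 3 we
assume that $n\geq1$ and $\Sk_{n-1}=0$.

\begin{lemma}\label{singGL}
On the support of any $T\in\Sk_n$ we have $\xi X^jv=0$ for all $j\geq0$.
\end{lemma}

\begin{proof}
For $j=0$ it suffices, by localization, to show that the set $\xi v=t$ carries no
non-zero skew distribution when $t\neq0$. The group $G$ is transitive on the
pairs $(v,\xi)$ with $\xi v=t$. The stabilizer of $(e_n,te_n^\top)$ in $\tG$ is
generated by $G_{n-1}$ and the product of the scalar $t^{-1}$ with $\tau$. It
acts on $\g_n$ as $\tG_{n-1}$ does. Frobenius descent (Theorem \ref{frob}) and
Proposition \ref{linear} for $n-1$ give the claim.

Now let $j\geq1$ and let $(X_0,v_0,\xi_0)$ lie in the support of $T$. Take
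$t\in\F$ with $\det(1+tX_0^j)\neq0$. The condition
$|\det(1+tX^j)|=|\det(1+tX_0^j)|$ defines a $\tG$-stable set which is open and
closed. On this set
\[
(X,v,\xi)\longmapsto\bigl(X,(1+tX^j)v,\ \xi(1+tX^j)\bigr)
\]
is a homeomorphism commuting with $\tG$. It sends the restriction of $T$ to
another element of $\Sk_n$. The case $j=0$ therefore gives
$\xi_0(1+tX_0^j)^2v_0=0$. This holds for infinitely many $t$, so the coefficient
$2\xi_0X_0^jv_0$ of $t$ vanishes.
\end{proof}

Fix a non-trivial character $\psi$ of $\F$ and use self-dual measures. For a test
function $f$ on $\g\times V\times V$ and a distribution $T$ on
$\g\times V\times V^*$ put
\[
\mathcal Ff(X,v,\xi)=\int_Vf(X,v,w)\psi(\xi w)\,dw,\qquad
T^\flat(f)=T(\mathcal Ff).
\]

\begin{lemma}\label{homog}
Let $T\in\Sk_n$. Then $T^\flat$ is invariant under the linear action of
$SL(2,\F)$ on the pair $(v,w)$, and
\begin{equation}\label{deg}
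T\bigl(f(X,v,t^2\xi)\bigr)=|t|^{-n}\,T(f)\qquad(t\in\F^*).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{singGL}, multiplication by $\psi(t\xi v)$ fixes $T$. This says that
$T^\flat$ is invariant under $w\mapsto w+tv$. The Fourier transform in $(v,\xi)$
with kernel $\psi(\xi v'+\xi'v)$ commutes with $\tG$, so the transform
$\widehat T$ also lies in $\Sk_n$. By Fourier inversion $(\widehat T)^\flat$ is
the image of $T^\flat$ under $(v,w)\mapsto(w,-v)$. Hence $T^\flat$ is invariant
under $v\mapsto v+tw$ as well, and so under $SL(2,\F)$.

Invariance under $(v,w)\mapsto(tv,t^{-1}w)$ reads
$T(f(X,tv,t\xi))=|t|^{-n}T(f)$. Combining this with the invariance under the
scalar $t^{-1}\in G$ gives \eqref{deg}.
\end{proof}

\section{End of the proof for general linear groups}

The \emph{annihilator} of $(X,v)$ is the monic polynomial $p$ of least degree
such that $p(X)v=0$. Its degree is $\dim\F[X]v$. Suppose that $\Sk_n\neq0$. Let
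$k$ be the largest value of this degree on the union of the supports of
\emph{all} elements of $\Sk_n$. If $k=0$, every $T\in\Sk_n$ is supported on
$v=0$. Applying $\tau$, it is supported on $\xi=0$, and \eqref{deg} gives $T=0$.
So $k\geq1$.

Let $\Omega$ be the set of pairs $(X,v)$ whose annihilator has degree $k$. From
now on $p$ denotes this annihilator, which varies continuously on $\Omega$. The
set $\Omega$ is closed in the open set where the degree is at least $k$. So each
$T\in\Sk_n$ restricts to a distribution $T_k$ on $\Omega\times V^*$, and some
$T_k$ is non-zero. The operation $\flat$ does not involve $(X,v)$. Hence
$T^\flat$ is also supported where the degree is at most $k$, and it restricts to
$T_k^\flat$.

\begin{lemma}\label{kill}
We have $p(X)w=0$ on the support of $T_k^\flat$.
\end{lemma}

\begin{proof}
Let $(X,v,w)$ be in this support. By Lemma \ref{homog} all the points
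$(X,v+tw,w)$ lie in the support of $T^\flat$, so the annihilator of $(X,v+tw)$
has degree at most $k$. It divides the characteristic polynomial of $X$, so two
distinct values of $t$ give the same annihilator $q$. Then $q(X)$ kills both $v$
and $w$. Thus $p$ divides $q$, and $q=p$ by degrees.
\end{proof}

We now add a variable. Let $\Omega'$ be the set of $(X,v,\ell)\in\Omega\times V^*$
such that
\begin{equation}\label{ell}
\ell X^iv=0\quad(0\leq i<k-1),\qquad \ell X^{k-1}v=1 .
\end{equation}
These are $k$ independent affine conditions on $\ell$. Integration over $\ell$
(Lemma \ref{fiber}) gives a distribution $T'=T_k\otimes d\ell$ on
$\Omega'\times V^*$, which is non-zero if $T_k$ is. By Lemma \ref{singGL} it is a
distribution on the closed subset
\[
Z=\{(X,v,\ell,\xi)\in\Omega'\times V^*:\ \xi X^jv=0\text{ for all }j\geq0\}.
\]
It still satisfies \eqref{deg}. Let $g\in G$ act on $\ell$ by
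$\ell\mapsto\ell g^{-1}$. This preserves the left hand sides of \eqref{ell}, and
$\int_{V^*}\varphi(\ell g^{-1})\,d\ell=|\det g|\int_{V^*}\varphi(\ell)\,d\ell$.
Therefore
\begin{equation}\label{det}
T'(f\circ g)=|\det g|\,T'(f).
\end{equation}

For $t\in\F$ define
\[
\alpha_t:\ \xi\mapsto\xi+t\,\ell\,p(X),\qquad\qquad
\beta_t:\ X\mapsto X+t\,v\xi ,
\]
the other variables being unchanged.

\begin{lemma}\label{two}
The maps $\alpha_t$ and $\beta_t$ are homeomorphisms of $Z$ which commute with
$G$. The space $\{T':T\in\Sk_n\}$ is fixed pointwise by $\alpha_t$ and is stable
under $\beta_t$.
\end{lemma}

\begin{proof}
The map $\alpha_t$ preserves $Z$ because $p(X)X^jv=0$. After Fourier transform in
$\xi$ it becomes multiplication by $\psi(t\,\ell\,p(X)w)$. By Lemma \ref{kill}
this function equals 1 on the support of $(T')^\flat=T_k^\flat\otimes d\ell$. So
$\alpha_t$ fixes $T'$.

The formula for $\beta_t$ defines a homeomorphism of $\g\times V\times V^*$ which
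commutes with $\tG$, and so preserves $\Sk_n$. On the set where all $\xi X^jv$
vanish we have $(X+tv\xi)^jv=X^jv$ for all $j$. There $\beta_t$ changes neither
$p$, nor the conditions \eqref{ell}, nor the measure $d\ell$. Hence it preserves
$Z$, and $\beta_t(T')=(\beta_tT)'$.
\end{proof}

To a point of $Z$ we attach the independent vectors $v,Xv,\dots,X^{k-1}v$ and the
subspace $V_1=\bigcap_{0\leq i<k}\ker(\ell X^i)$. By \eqref{ell} the matrix
$(\ell X^{i+j}v)_{0\leq i,j<k}$ is invertible, so $V_1$ is a complement to the
span of these vectors. We obtain a continuous equivariant map from $Z$ to
$G/G_{n-k}$, where $G_{n-k}$ now sits in the lower right corner.

Let $Z_0$ be the fiber on which the vectors are $e_1,\dots,e_k$ and $V_1$ is
spanned by $e_{k+1},\dots,e_n$. On $Z_0$ the span of $e_1,\dots,e_k$ is stable
under $X$ and is killed by $\xi$ and by $p(X)$. For $y\in V_1$ put
$b(y)=\ell X^ky=\ell\,p(X)y$. Then \eqref{ell} shows that $Xy-b(y)v\in V_1$. So
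the points of $Z_0$ have the form
\[
X=\begin{pmatrix}C&e_1b\\0&X_1\end{pmatrix},\quad v=e_1,\quad\ell=e_k^\top,
\quad\xi=(0,\eta),\qquad\text{with}\quad\ell\,p(X)=(0,b).
\]
Here $C$ is the companion matrix of $p$, and $b,\eta$ are rows of length $n-k$.
Conversely, every point of this form lies in $Z_0$. In these coordinates
\[
\alpha_t(b,\eta)=(b,\eta+tb),\qquad\beta_t(b,\eta)=(b+t\eta,\eta),
\]
and $C$ and $X_1$ do not move. Thus $\alpha_t$ and $\beta_t$ preserve $Z_0$ and
generate the linear action of $SL(2,\F)$ on the pair $(b,\eta)$.

Frobenius descent turns the distributions $T'$ into a non-zero space $\mathcal E$
of distributions on $Z_0$. By Lemma \ref{two}, $SL(2,\F)$ acts on $\mathcal E$,
and the kernel of this action contains all the $\alpha_t$. Being normal, the
kernel is the whole group. So for $S\in\mathcal E$, omitting $C$ and $X_1$ from
the notation,
\[
S\bigl(f(t^{-1}b,t\eta)\bigr)=S(f).
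\]
Next apply \eqref{det} to the scalar $t^{-1}$ of $G_{n-k}$. It gives
\[
S\bigl(f(tb,t\eta)\bigr)=|t|^{k-n}S(f).
\]
Together these yield $S(f(b,t^2\eta))=|t|^{k-n}S(f)$. But \eqref{deg} yields
$S(f(b,t^2\eta))=|t|^{-n}S(f)$. Since $k\geq1$, we get $\mathcal E=0$, a
contradiction. Hence $\Sk_n=0$, and Theorem 2 is proved.\qed

\section{Reduction to the singular set: orthogonal and unitary groups}

Let $V$ be a non-degenerate hermitian space of dimension $n$ over $\D$ and let
$G=U(V)$. An additive bijection $a$ of $V$ is \emph{antiunitary} if
$\ip{ax}{ay}=\ip yx$. Let $\tG$ be the group of pairs $(a,\epsilon)$, where
$\epsilon=1$ and $a\in G$, or $\epsilon=-1$ and $a$ is antiunitary. It acts on
$G\times V$ by
\[
(a,\epsilon)(g,v)=(ag^\epsilon a^{-1},av).
\]
Conjugation of coordinates gives an element $\tau\in\tG\setminus G$, which acts
by $\tau(g,v)=(\sigma(g),\bar v)$. The functions $\ip{g^jv}v$ and the
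characteristic polynomial of $g$ are $\tG$-invariant. If $W=V\oplus\D e$, we
extend $a$ to $W$ so that it fixes $e$. Then $\tG$ acts on $M$, with $\tau$
acting as $\sigma$. Skew distributions are defined as before, and $\Sk(V)$
denotes the space of skew distributions on $G\times V$.

The first lemma allows us to modify $\tau$ by the map $\Phi(g,v)=(g,gv)$.

\begin{lemma}\label{gauge}
Let $Z\subset G\times V$ be locally closed and $G$-stable. Then $\Phi$ fixes
every $G$-invariant distribution on $Z$.
\end{lemma}

\begin{proof}
Since $\Phi(g,v)$ is the image of $(g,v)$ under $g$, the map $\Phi$ preserves
$G$-stable sets. As $Z$ is closed in a $G$-stable open set, we may assume that it
is open. Then $\Sc(Z)$ is spanned by functions $f=1_{\gamma K}\otimes\varphi$,
where $\gamma\in G$ and $K$ is a compact open subgroup fixing
$\varphi_1=\varphi\circ\gamma$. We have
\[
f\circ\Phi=1_{\gamma K}\otimes\varphi_1,\qquad
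f\circ\gamma=1_{K\gamma}\otimes\varphi_1 .
\]
Averaging $1_{\gamma K}$ or $1_{K\gamma}$ under conjugation by $K$ gives a
multiple of $1_{K\gamma K}$. The two multiples agree because $G$ is unimodular.
So an invariant distribution $T$ satisfies
$T(f\circ\Phi)=T(f\circ\gamma)=T(f)$.
\end{proof}

\begin{proposition}\label{chart}
If $\Sk(V)=0$, then every skew distribution on $M$ is zero. In other words
Theorem $2'$ holds for $W=V\oplus\D e$.
\end{proposition}

\begin{proof}
The function $\ip{me}e/\ip ee$ on $M$ is $\tG$-invariant. By localization we may
work on the fiber $M_\mu$ where it takes a given value $\mu$. The map
$m\mapsto-m$ commutes with $\tG$, so we may assume that $\mu\neq1$. For $v\in V$
define an endomorphism of $W$ by
\[
r_v(x)=x+(\mu-1)\frac{\ip x{e+v}}{\ip ee}\,(e+v).
\]
Then $r_ve=\mu e+(\mu-1)v$. The operator $r_v^*r_v-1$ is a scalar multiple of
$x\mapsto\ip x{e+v}(e+v)$. Therefore $r_v$ is unitary if and only if
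$\ip{r_ve}{r_ve}=\ip ee$, which is a closed condition on $\ip vv$.

For $m\in M_\mu$ there is a unique $v$ with $r_ve=me$. This $r_v$ is unitary, and
$m=r_vg$ with $g\in G$. The map $m\mapsto(g,v)$ is a $G$-equivariant
homeomorphism from $M_\mu$ onto a closed $\tG$-stable subset of $G\times V$. We
have $\sigma(r_v)=\overline{r_v^*}=r_{\bar v}$, and so
\[
\sigma(m)=\sigma(g)\,r_{\bar v}=r_{\sigma(g)\bar v}\,\sigma(g).
\]
Thus $\sigma$ corresponds to $\Phi\tau$. By Lemma \ref{gauge}, a skew
distribution on $M_\mu$ becomes an element of $\Sk(V)$, and so is zero.
\end{proof}

We prove $\Sk(V)=0$ by induction on $n$. This is clear for $n=0$. From now on
$n\geq1$, and the result is assumed for all hermitian spaces of smaller
dimension. The singular set is
\[
\Sigma=\{(g,v)\in G\times V:\ \ip{g^jv}v=0\text{ for all }j\in\mathbb Z\}.
\]
It consists of the pairs for which $\D[g]v$ is totally isotropic.

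\begin{lemma}\label{singU}
Every $T\in\Sk(V)$ is supported on $\Sigma$.
\end{lemma}

\begin{proof}
By Witt's theorem, $G$ is transitive on each non-empty set $\ip vv=t$ with
$t\neq0$. The stabilizer in $\tG$ of a point $e'$ of this set is the extended
group of the space $(e')^\perp$. By the induction hypothesis and Proposition
\ref{chart}, it has no non-zero skew distribution on $G$. Frobenius descent and
localization show that $\ip vv=0$ on the support of every element of $\Sk(V)$.

For $c\in\D$ put $R(g)=cg^j+\bar cg^{-j}$. This operator is self-adjoint, and
$R(ag^\epsilon a^{-1})=aR(g)a^{-1}$ for $(a,\epsilon)\in\tG$. So for $t\in\F$ the
map $(g,v)\mapsto(g,v+tR(g)v)$ commutes with $\tG$. It is a homeomorphism of each
open and closed set on which $|\det(1+tR(g))|$ takes a given non-zero value. As
in Lemma \ref{singGL}, at a point $(g,v)$ of the support of $T$ the vector
$v+tR(g)v$ is isotropic for infinitely many $t$. Hence
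\[
0=\ip{R(g)v}v=c\ip{g^jv}v+\overline{c\ip{g^jv}v}.
\]
Since $c$ is arbitrary, $\ip{g^jv}v=0$.
\end{proof}

\section{End of the proof for orthogonal and unitary groups}

By localization it is enough to consider skew distributions on the closed sets
$G_P\times V$, where $G_P$ consists of the elements with a given characteristic
polynomial $P$.

For a monic $q\in\D[x]$ with $q(0)\neq0$, let $q^\dagger$ be the monic polynomial
proportional to $x^{\deg q}\,\bar q(1/x)$. For $g\in G$ and $a$ antiunitary,
$q(g)^*=\bar q(g^{-1})$ and $q(ag^{-1}a^{-1})=a\,\bar q(g^{-1})a^{-1}$. The
operator $\bar q(g^{-1})$ is $q^\dagger(g)$ times an invertible polynomial in
$g$.

\begin{lemma}\label{split}
If $P$ has a monic irreducible factor $q\neq q^\dagger$, then every skew
distribution on $G_P\times V$ is zero.
\end{lemma}

\begin{proof}
For $g\in G_P$ put $V_+=\ker q(g)^n$ and $V_-=\ker q^\dagger(g)^n$. The formula
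for the adjoint shows that the primary components of $g$ belonging to $q_1$ and
$q_2$ are orthogonal unless $q_2=q_1^\dagger$. Hence $V_+$ and $V_-$ are totally
isotropic and in duality. Their dimension $d\geq1$ depends only on $P$. The
projections onto them are fixed polynomials in $g$, so $g\mapsto(V_+,V_-)$ is
continuous. This map is equivariant if $(a,-1)\in\tG$ sends $(V_+,V_-)$ to
$(aV_-,aV_+)$. By Witt's theorem $G$ is transitive on such pairs of subspaces, so
Frobenius descent applies.

Fix a pair, choose dual bases $(e_i)$ of $V_+$ and $(f_i)$ of $V_-$, and put
$V_0=(V_+\oplus V_-)^\perp$. The stabilizer of the pair is generated by
$GL(d,\D)\times U(V_0)$ and an element $(a,-1)$, where $a$ exchanges $e_i$ with
$f_i$ and is antiunitary on $V_0$. Describe a point $(g,v)$ of the fiber by the
matrix $A$ of $g|_{V_+}$, by $g_0=g|_{V_0}$, and by writing
$v=\sum x_ie_i+\sum\bar y_if_i+v_0$. The fiber becomes a closed subset of
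\[
\bigl(\g_d(\D)\times\D^d\times(\D^d)^*\bigr)\times\bigl(U(V_0)\times V_0\bigr).
\]
The group $GL(d,\D)$ acts on $(A,x,y^\top)$ as in Section 2. The element $(a,-1)$
acts on the first factor by transposition, and on the second by an element of the
extended group of $V_0$.

Let $S$ be a skew distribution on the fiber. Evaluate it on product functions,
keeping one factor fixed. Section 3, applied to the field $\D$, shows that
transposition on the first factor fixes $S$. The induction hypothesis shows that
the extended group of $V_0$, acting on the second factor, fixes $S$. So $(a,-1)$
fixes $S$, and $S=0$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{reflect}
Let $p=p^\dagger$ have degree $k\geq1$, and let $Z_p$ be the locally closed,
$\tG$-stable set of pairs in $\Sigma$ whose annihilator is $p$. Then every skew
distribution on $Z_p$ is zero.
\end{lemma}

\begin{proof}
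Put $p_0=p(0)$. From $p=p^\dagger$ we get $p_0\bar p_0=1$. Let $Y$ be the set of
$(g,v,u)\in Z_p\times V$ such that
\begin{equation}\label{u}
\ip uv=1,\qquad\ip u{g^iv}=0\quad(0<i<k),\qquad\ip uu\neq0 .
\end{equation}
The first $k$ conditions are independent affine conditions on $u$. Replacing $u$
by $u+tv$ with $t\in\F$ preserves them and adds $2t$ to $\ip uu$. So $Y$ projects
onto $Z_p$. For a non-isotropic $u$ let $s_u$ be the reflection
\[
s_u(x)=x-c\ip xu\,u,\qquad c=2/\ip uu .
\]

\emph{Step 1. The map $\Theta(g,v,u)=(s_ug,v)$ is a $G$-equivariant homeomorphism
of $Y$ onto}
\[
Y'=\{(h,v)\in G\times V:\ \ip{h^iv}v=0\ \ (0\leq i<k),\quad
\ip{h^kv}v\in p_0\F^*\}.
\]
Let $(g,v,u)\in Y$ and $h=s_ug$. From $p(g)v=0$ and \eqref{u} we get
$\ip{g^kv}u=-p_0$. Hence
\[
h^iv=g^iv\quad(0\leq i<k),\qquad h^kv=g^kv+cp_0u .
\]
It follows that $(h,v)\in Y'$, with $\ip{h^kv}v=cp_0$ and $p(h)v=cp_0u$. So $u$
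and $g$ are recovered by the continuous formulas
\begin{equation}\label{inverse}
u=\frac{p(h)v}{\ip{h^kv}v},\qquad g=s_uh .
\end{equation}

Conversely, let $(h,v)\in Y'$, write $\ip{h^kv}v=cp_0$ with $c\in\F^*$, and
define $u$ by \eqref{inverse}. Since $\ip{h^iv}{h^jv}=0$ for $|i-j|<k$, we find
\[
\ip uv=1,\qquad\ip u{h^iv}=0\quad(0<i<k),\qquad\ip u{h^kv}=\bar p_0 .
\]
Therefore $\ip uu=\ip u{p(h)v}/(c\bar p_0)=2/c$. For $g=s_uh$ we then have
$g^iv=h^iv$ when $0\leq i<k$, and $g^kv=h^kv-cp_0u$. So $p(g)v=0$, the space
$\D[g]v$ is totally isotropic, and \eqref{u} holds. Finally $v,\dots,g^{k-1}v$
are independent. Indeed, if a relation among them began with a non-zero multiple
of $g^jv$, we could apply $g^{-j}$ and pair with $u$, contradicting \eqref{u}.
Thus $(g,v,u)\in Y$.

\emph{Step 2. The involution.} Lift $\tau\Phi^{k-1}$ from $Z_p$ to $Z_p\times V$
by
\[
\tau'(g,v,u)=(g_1,v_1,u_1)
=\bigl(\sigma(g),\ \overline{g^{k-1}v},\ \overline{-p_0\,g^{-1}u}\bigr).
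\]
This is an involution. The map $u\mapsto u_1$ preserves $\ip uu$ and the Haar
measure of $V$. Put $z_i=\ip u{g^iv}$ and $z_i'=\ip{u_1}{g_1^iv_1}$. Then
$z_i'=-\bar p_0\,\bar z_{k-i}$. Writing $p=x^k+\sum_{j<k}p_jx^j$ and using
$p(g)v=0$, this becomes
\[
z_0'=\bar z_0+\bar p_0\sum_{0<j<k}p_j\bar z_j,\qquad
z_i'=-\bar p_0\,\bar z_{k-i}\quad(0<i<k).
\]
This transformation of $\D^k$ fixes $(1,0,\dots,0)$ and preserves Haar measure.
Hence $\tau'$ preserves $Y$ and the fiber measures $du$ of Lemma \ref{fiber}. So
does $G$. Moreover, on $Y$, with $h=s_ug$,
\[
s_{u_1}g_1=\overline{s_{g^{-1}u}\,g^{-1}}=\overline{g^{-1}s_u}=\sigma(h),\qquad
v_1=\overline{h^{k-1}v}.
\]
That is, $\Theta\tau'=\tau\Phi^{k-1}\Theta$.

\emph{Step 3. Conclusion.} Let $T$ be skew on $Z_p$. By Lemma \ref{gauge}, the
map $\tau\Phi^{k-1}$ changes its sign. By Step 2, the image of $T\otimes du$
under $\Theta$ is a $G$-invariant distribution on $Y'$ whose sign is changed by
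$\tau\Phi^{k-1}$. By Lemma \ref{gauge} again, this image is skew. The fibers of
the invariant function $\ip{h^kv}v$ on $Y'$ are closed in $G\times V$ and do not
meet $\Sigma$. By Lemma \ref{singU} and localization the image is zero. Hence
$T=0$.
\end{proof}

We can now finish. By Lemma \ref{split} we may assume that $\dagger$ fixes every
monic irreducible factor of $P$, and hence every monic divisor. Let $T$ be a
non-zero skew distribution on $G_P\times V$. It is supported on $\Sigma$. Among
the annihilators of the points of its support, choose one, $p$, of maximal
degree. Remove from $G\times V$ the finitely many closed sets $q(g)v=0$, where
$q\neq p$ is a monic divisor of $P$ with $\deg q\leq\deg p$. The restriction of
$T$ to the remaining open set is a non-zero skew distribution on $Z_p$. Lemma
\ref{reflect} forces $\deg p=0$.

So every skew distribution on $G_P\times V$ is supported on $v=0$, and has the
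form $T_0\otimes\delta_0$. The Fourier transform in $v$ with kernel
$\psi(\ip v{v'}+\ip{v'}v)$ commutes with $\tG$. Therefore $T_0\otimes dv$ is also
skew, and is supported on $v=0$. As $V\neq0$, this gives $T_0=0$. Hence
$\Sk(V)=0$, and Theorem $2'$ follows from Proposition \ref{chart}.\qed

\section{Appendix}

All our spaces and groups are lctd, that is Hausdorff, locally compact and
totally disconnected, and they are countable at infinity. We write $\Sc(Z)$ for
the locally constant functions of compact support on $Z$, and $\Sc'(Z)$ for the
dual space. Distributions on a closed subset are identified with the
distributions on $Z$ supported on it \cite[\S1]{BZ}. The image of $T$ under a
homeomorphism $a$ is $aT:f\mapsto T(f\circ a)$. If $H$ acts on $Z$ and $\chi$ is
a smooth character of $H$, then $\Sc'(Z)^{H,\chi}$ is the space of $T$ with
$hT=\chi(h)T$ for all $h\in H$.

\begin{theorem}[Localization {\cite[\S1.4]{B}}]\label{loc}
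Let $q:Z\to B$ be continuous and $H$-invariant. If
$\Sc'(q^{-1}(b))^{H,\chi}=0$ for every $b\in B$, then $\Sc'(Z)^{H,\chi}=0$.
\end{theorem}

\begin{theorem}[Frobenius descent {\cite[\S1.5]{B}}]\label{frob}
Let $H$ be unimodular and act transitively on $B$, and suppose that the
stabilizer $H_0$ of a point $b_0$ is unimodular. Let $Z\to B$ be a continuous
equivariant map, with fiber $Z_0$ over $b_0$. Then the formula
\[
T(f)=\int_{H/H_0}\chi(h)^{-1}\,S\bigl((f\circ h)|_{Z_0}\bigr)\,dh
\]
defines an isomorphism $S\mapsto T$ from $\Sc'(Z_0)^{H_0,\chi}$ onto
$\Sc'(Z)^{H,\chi}$.
\end{theorem}

The formula shows that this isomorphism commutes with every homeomorphism of $Z$
that commutes with $H$ and preserves $Z_0$. In each of our applications $H$ and
$H_0$ are products of general linear, orthogonal and unitary groups, or
extensions of degree two of such products. They are therefore unimodular.

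Finally, let $U$ and $U_0$ be finite dimensional $\F$-vector spaces with Haar
measures. Let $(A_z)_{z\in Z}$ be a continuous family of surjective linear maps
$U\to U_0$. Each affine space $A_z^{-1}(c)$ carries the quotient measure $du$,
characterized by
$\int_U\varphi=\int_{U_0}\bigl(\int_{A_z^{-1}(c)}\varphi\,du\bigr)\,dc$.

\begin{lemma}\label{fiber}
Fix $c\in U_0$. Let $Y$ be an open subset of $\{(z,u):A_zu=c\}$ which projects
onto $Z$. Then $f\mapsto\int f(z,u)\,du$ maps $\Sc(Y)$ onto $\Sc(Z)$.
Consequently its transpose $T\mapsto T\otimes du$ is injective, and the support
of $T\otimes du$ lies over the support of $T$.
\end{lemma}

\begin{proof}
The assertion is local on $Z$. Locally the equation $A_zu=c$ can be solved for a
fixed set of coordinates of $u$. This identifies $Y$ with an open subset of
$Z\times\F^r$. It turns $du$ into Haar measure multiplied by a positive, locally
constant function of $z$. In this situation the assertion is clear.
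\end{proof}

\begin{thebibliography}{AGRS}

\bibitem[A]{A} A. Aizenbud, \emph{A partial analog of integrability theorem for
distributions on p-adic spaces and applications}, arXiv:0811.2768.

\bibitem[AG]{AG} A. Aizenbud and D. Gourevitch, \emph{A proof of the multiplicity
one conjecture for $GL(n)$ in $GL(n+1)$}, arXiv:0707.2363.

\bibitem[AGRS]{AGRS} A. Aizenbud, D. Gourevitch, S. Rallis and G. Schiffmann,
\emph{Multiplicity one theorems}, Ann. of Math. 172 (2010), 1407--1434;
arXiv:0709.4215.

\bibitem[B]{B} J. Bernstein, \emph{$P$-invariant distributions on $GL(N)$ and the
classification of unitary representations of $GL(N)$ (non-archimedean case)}, in
Lie Group Representations II, Lecture Notes in Math. 1041, Springer, 1984,
50--102.

\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Representations of
the group $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math.
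Surveys 31:3 (1976), 1--68.

\bibitem[GK]{GK} I. M. Gelfand and D. Kazhdan, \emph{Representations of the group
$GL(n,K)$ where $K$ is a local field}, in Lie Groups and their Representations
(Budapest, 1971), Halsted, 1975, 95--118.

\bibitem[M1]{M1} D. Mezer, \emph{Multiplicity one theorem for $(GL_{n+1},GL_n)$
over a local field of positive characteristic}, arXiv:1905.01321.

\bibitem[M2]{M2} D. Mezer, \emph{Multiplicity one theorems over positive
characteristic}, arXiv:2010.16112.

\bibitem[MVW]{MVW} C. M\oe glin, M.-F. Vign\'eras and J.-L. Waldspurger,
\emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math.
1291, Springer, 1987.

\bibitem[P]{P} D. Prasad, \emph{Trilinear forms for representations of $GL(2)$
and local $\epsilon$-factors}, Compositio Math. 75 (1990), 1--46.

\bibitem[RS]{RS} S. Rallis and G. Schiffmann, \emph{Multiplicity one
Conjectures}, arXiv:0705.2168.

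\end{thebibliography}

\end{document}
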